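\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfO}{\mathbf O}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bD}{\pmb\Delta}
\newcommand{\bN}{\pmb\nabla}
\newcommand{\calO}{\mathcal O}
\newcommand{\scrC}{\mathscr C}
\newcommand{\scrP}{\mathscr P}
\newcommand{\scrT}{\mathscr T}
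\newcommand{\scrX}{\mathscr X}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sfj}{\mathsf j}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfq}{\mathsf q}
\newcommand{\Sum}[1]{\sum\nolimits^{(#1)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{cont}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Id}{Id}

\title[Affine coinvariants and cyclotomic rational DAHA's]
{Affine coinvariants and cyclotomic rational double affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Varagnolo and Vasserot defined an explicit functor from an affine parabolic category O of $\mathfrak{gl}_N$ to the category $\calO$ of a cyclotomic rational double affine Hecke algebra, and conjectured that it preserves indecomposable projective modules. We prove this for Levi blocks of arbitrary sizes, and we describe the functor at every noncritical level. At negative level it identifies the polynomial part of the affine category with a highest weight quotient of $\calO$. At positive level it is exact, and it identifies the polynomial part with a highest weight subcategory of $\calO$. For large blocks this gives an explicit form of the equivalence of Rouquier--Shan--Varagnolo--Vasserot and Losev, with an algebraic proof.
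\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A complex reflection group and a choice of parameters determine a rational double affine Hecke algebra \cite{EG}, and with it a highest weight category $\calO$ \cite{GGOR}. For the group $G(\ell,1,d)$ the algebra is called cyclotomic, or a CRDAHA. Its standard modules are indexed by the $\ell$-partitions of $d$, and its representation theory is governed by affine Lie algebras of type $A$.

The most direct link between the two subjects is a functor of coinvariants. Let $\nu=(\nu_1,\dots,\nu_\ell)$ be a composition of $N$, and let $\bfO$ be the parabolic category O of type $\nu$ for the affine Lie algebra of $\mathfrak{gl}_N$ at level $\kappa-N$. Extending work of Suzuki \cite{Su2} for $\ell=1$, Varagnolo and Vasserot \cite{VV} constructed a right exact functor $\fE:\bfO\to\calO$. Let $\scrP^\nu_d$ be the set of $\ell$-partitions of $d$ whose $p$-th component has at most $\nu_p$ rows. This set labels standard modules on both sides, and it cuts out of $\bfO$ a highest weight category $\bfA$. Varagnolo and Vasserot proved that $\fE$ matches these standard modules. They conjectured that, at negative level, it also matches the indecomposable projective modules, see the introduction and \S 8 of \cite{VV}.

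If $\nu_p\geqslant d$ for all $p$, the conjecture predicts an equivalence $\bfA\simeq\calO$. Rouquier, Shan, Varagnolo and Vasserot \cite[thm.~6.9]{RSVV} proved that an equivalence exists in this range when $-\kappa$ is a positive integer. Losev \cite{L} proved it for $\nu_p$ sufficiently large. Both proofs rest on uniqueness theorems for highest weight covers, in the spirit of \cite{R}. They do not involve $\fE$, and they do not cover the case where some $\nu_p$ is smaller than $d$.

We determine the functor $\fE$ for all $\nu$, all $d$ and all $\kappa\neq0$ (Theorem \ref{thm:main}). For integral highest weights the result reads as follows.
\begin{itemize}
\item If $\kappa\notin\bbQ_{\geqslant0}$, then $\fE$ is fully faithful on $\bfA$ and takes indecomposable projectives to indecomposable projectives. It identifies $\bfA$ with the highest weight \emph{quotient} of $\calO$ labeled by $\scrP^\nu_d$. Thus the conjecture of \cite{VV} holds in full.
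\item If $\kappa\notin\bbQ_{\leqslant0}$, then $\fE$ is exact on all of $\bfO$ and takes simple modules to simple modules or to zero. It identifies $\bfA$ with the highest weight \emph{subcategory} of $\calO$ labeled by $\scrP^\nu_d$.
\end{itemize}
In both cases $\fE:\bfA\to\calO$ is an equivalence if and only if $\nu_p\geqslant d$ for all $p$. The theorem holds for arbitrary complex highest weights, once the origin of the weight lattice is suitably normalized. The statement fails at the critical level $\kappa=0$, and it can fail without the normalization (Remark \ref{rk:sharp}).

Since $d$ is no longer bounded in terms of $\nu$, the theorem reaches every finite set of weights in every noncritical parabolic category O of affine $\mathfrak{gl}_N$, the Borel case included. In the other direction, it realizes the category $\calO$ of a CRDAHA by affine coinvariants for every multicharge and every $\kappa\neq0$. It also matches the Jantzen filtrations on the two sides.

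The proof uses neither the KZ functor nor the Kazhdan--Lusztig tensor product, and it is independent of \cite{RSVV} and \cite{L}. We must show that $\fE$ takes costandard modules to costandard modules. We deform the level, which gives injections $\Delta\to\nabla$ with torsion cokernels on both sides, and we compare the cokernels. There are two steps. The first is an identity for the natural map $\theta$ from invariants to coinvariants. For $\ell=1$ it says that $\theta$ commutes with the Dunkl--Opdam operators and that
$$\theta\, x_i=x_i\,(y_ix_i+N)\,\theta.$$
The middle factor is invertible on the relevant weight spaces, and this yields a surjection from one cokernel to the other. The second step shows that the two cokernels have the same length, because the two Jantzen sum formulas are given by the same operator on symmetric functions.

Section 2 fixes the parameters and recalls what we need on highest weight categories. Sections 3 and 4 treat the categories $\bfO$ and $\calO$, and compare their sum formulas. Section 5 constructs $\fE$ and proves the identity for $\theta$. The main theorem is proved in Section 6, and its consequences are in Section 7.

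We close with some comments on related work. The operators defining $\fE$ originate in \cite{AST}, \cite{Su2}, \cite{VV}. We include the construction because we need it over a ring and with exact parameters. For $\ell=1$ and large $N$, an equivalence is obtained in \cite[thm.~A.5.1]{VV} from the Kazhdan--Lusztig equivalence. For $\ell=1$ and $\kappa$ a positive integer, Suzuki \cite{Su2} announced that integrable simple modules go to simple modules. The critical level is studied in \cite{P}. For irrational $\kappa$, the category $\calO$ is compared with a parabolic category O of finite type in \cite{GL} and \cite[thm.~6.11]{RSVV}. Webster \cite{W1}, \cite{W2} describes $\calO$ by weighted KLR algebras.

Several of our tools are borrowed. The use of Dunkl--Opdam weight spaces follows \cite{DO}, \cite{Gr}, \cite{W2}. The degree count for Shapovalov determinants is that of \cite{KK}. Contravariant forms and Jantzen filtrations were transported through coinvariants, for the Lie algebra $\mathfrak{gl}_N$, in \cite{Su1}. The identity for $\theta$ was suggested by the Cauchy formula for nonsymmetric Jack polynomials \cite{Sa}.

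\section{Highest weight categories and parameters}

\subsection{Highest weight categories}\label{ss:hw}
Our highest weight categories are $\bbC$-linear, have a finite poset, and carry a duality which fixes the simple objects. We use the order generated by the relations $\lambda\leqslant\mu$ for $[\Delta(\mu):L(\lambda)]\neq0$. The following facts are standard, see \cite{CPS} and \cite[appendix]{Do}.

The space $\Ext^i(\Delta(\lambda),\nabla(\mu))$ is $\bbC$ if $i=0$ and $\lambda=\mu$, and is zero otherwise. The standard objects generate the bounded derived category, and so do the costandard ones.

Let $I$ be an ideal of the poset of a highest weight category $\mathscr A$. The Serre subcategory $\mathscr A[I]$ generated by the $L(\lambda)$ with $\lambda\in I$ is a highest weight category, and its embedding preserves Ext groups. The quotient $\mathscr A/\mathscr A[I]$ is a highest weight category, whose standard and costandard objects are the images of $\Delta(\lambda)$, $\nabla(\lambda)$ for $\lambda\notin I$. The quotient functor $\sfq$ has a fully faithful left adjoint $\sfq_!$, which takes the projective cover of $\sfq L(\lambda)$ to $P(\lambda)$. On objects filtered by $\Delta(\lambda)$'s with $\lambda\notin I$, the counit $\sfq_!\sfq\to1$ is invertible and $\sfq$ preserves Ext groups.

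\begin{lemma}\label{lem:crit}
Let $F$ be an exact functor between two highest weight categories with the same labels. Assume that, for each $\lambda$, it takes $\Delta(\lambda)$ to $\Delta(\lambda)$, it takes $\nabla(\lambda)$ to $\nabla(\lambda)$, and it does not kill the canonical map between them. Then $F$ is an equivalence of highest weight categories.
\end{lemma}

\begin{proof}
The functor $F$ is bijective on all the groups $\Ext^i(\Delta(\lambda),\nabla(\mu))$. Both families generate, so $F$ is an equivalence of bounded derived categories. Since it is exact, it is an equivalence of abelian categories.
\end{proof}

\subsection{Parameters}\label{ss:par}
Fix integers $\ell,d\geqslant1$, a tuple $\nu\in\bbN^\ell$ with sum $N\geqslant1$, a number $\kappa\in\bbC^\times$ and a tuple $\tau\in\bbC^\ell$. Put $s=\nu+\tau$ and $\hbar=\kappa/\ell$. We extend the indices to all of $\bbZ$ by
$$\nu_{p+\ell}=\nu_p,\qquad\tau_{p+\ell}=\tau_p-\kappa,\qquad s_{p+\ell}=s_p-\kappa.$$
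All congruences between integers are modulo $\ell$.

\begin{df}
The tuple $\tau$ is \emph{antidominant} if $\tau_p-\tau_q\notin\bbZ_{>0}$ for all integers $p<q$. It is \emph{dominant} if $\tau_q-\tau_p\notin\bbZ_{>0}$ for all integers $p<q$.
\end{df}

Both conditions are unchanged when a constant is added to all the $\tau_p$. The next lemma shows that they are normalizations of $\tau$ modulo $\bbZ^\ell$.

\begin{lemma}\label{lem:norm}
If $\kappa\notin\bbQ_{>0}$, then $0$ is antidominant and each coset in $\bbC^\ell/\bbZ^\ell$ has an antidominant element. If $\kappa\notin\bbQ_{<0}$, the same holds with the word dominant.
\end{lemma}

\begin{proof}
In the first case, choose a $\bbQ$-linear map $f:\bbC\to\bbQ$ with $f(1)=1$ and $f(\kappa)\leqslant0$. Choose the representative with $0\leqslant f(\tau_p)<1$ for $p\in[1,\ell]$. Then $f(\tau_p-\tau_q)<1$ for all $p<q$. In the second case take $f(\kappa)\geqslant0$.
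\end{proof}

We say that we are in \emph{case $(-)$} if $\tau$ is antidominant and in \emph{case $(+)$} if $\tau$ is dominant. If both hold, either case may be chosen.

Let $\zeta$ be an indeterminate. To work \emph{over} a $\bbC[\zeta]$-algebra $S$ means to replace $\kappa,\hbar,\tau_p,s_p$ by
$$\kappa+\ell\zeta,\qquad\hbar+\zeta,\qquad\tau_p-p\zeta,\qquad s_p-p\zeta.$$
The resulting objects carry a subscript $S$, and no subscript means $\zeta=0$. We put $R=\bbC[[\zeta]]$ and $K=\bbC((\zeta))$.

\subsection{Weights and partitions}
Cut $[1,N]$ into consecutive blocks $J_1,\dots,J_\ell$ of sizes $\nu_1,\dots,\nu_\ell$, and write $p_a=p$ for $a\in J_p$. Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $\bbZ^N$. Let $P^\nu\subset\bbZ^N$ be the set of tuples which are weakly decreasing on each block. Such a tuple is \emph{polynomial} if its entries are $\geqslant0$. Let $\scrP^\ell_d$ be the set of $\ell$-partitions of $d$. The polynomial tuples with sum $d$ form the subset $\scrP^\nu_d\subset\scrP^\ell_d$ of the introduction.

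For $\lambda\in\bbZ^N$, and $a$ the $i$-th element of $J_p$, put $\beta_a(\lambda)=\lambda_a+s_p+1-i$. An element $\lambda\in P^\nu$ is polynomial if and only if $\beta_a(\lambda)-\tau_{p_a}>0$ for all $a$. Put
\begin{equation}\label{eq:c}
c(\lambda)=\sum_a\Big(\binom{\beta_a(\lambda)}2-\binom{\beta_a(0)}2+\hbar\,p_a\lambda_a\Big).
\end{equation}

A box $A$ in row $i$ and column $j$ of the $p$-th component of an $\ell$-partition has $p(A)=p$ and $\ct(A)=s_p+j-i$. For $\lambda\in\scrP^\nu_d$ we have $c(\lambda)=\sum_{A\in\lambda}(\ct(A)+\hbar\,p(A))$, and we use this formula to define $c$ on all of $\scrP^\ell_d$. Since $s_p+p\hbar$ is not affected by the deformation, \emph{$c(\lambda)$ does not depend on $\zeta$}.

\section{The category $\bfO$}

\subsection{The affine Lie algebra}
Let $\fg=\mathfrak{gl}_N$, with matrix units $e_{ab}$. Let $\bfg=\fg[t,t^{-1}]\oplus\bbC\mathbf1$ be the central extension with bracket
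$$[Xt^r,Yt^{r'}]=[X,Y]t^{r+r'}+r\,\delta_{r+r',0}\big((\kappa-N)\tr(XY)+\tr(X)\tr(Y)\big)\mathbf1.$$
The element $\mathbf1$ acts as the identity on all our modules.

\begin{rk}
This is the cocycle used in \cite{P}. In \cite{VV} and \cite{RSVV} the term $\tr(X)\tr(Y)$ is absent. For $\kappa\neq N$ the two Lie algebras are identified by rescaling the elements $\Id t^r$ with $r>0$. This changes neither the categories nor the spaces of coinvariants below.
\end{rk}

We use a basis adapted to $\nu$ and $\tau$. Let $\fg_n$ be the span of the $e_{ab}$ with $p_b-p_a\equiv n$. For $n=\ell r+p_b-p_a$ put $e_{ab}(n)=e_{ab}t^r$, except that
$$e_{aa}(0)=e_{aa}-(\tau_{p_a}+\nu_1+\dots+\nu_{p_a})\mathbf1.$$
By linearity this defines $X(n)$ for $X\in\fg_n$. Substitution gives $[X(m),Y(n)]=[X,Y](m+n)$ if $m+n\neq0$. For $m\geqslant0$ it gives $[X(m),Y(-m)]=[X,Y](0)+B_m(X,Y)\mathbf1$, where, with $p=p_a$,
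\begin{equation}\label{eq:B}
B_m(e_{ab},e_{fg})=\delta_{ag}\delta_{bf}\big(\tau_p-\tau_{p+m}-\nu_{p+1}-\dots-\nu_{p+m}\big)+\delta_{ab}\delta_{fg}\,m/\ell.
\end{equation}
In this basis, the deformation of \S\ref{ss:par} only adds $m\zeta\tr(XY)$ to $B_m(X,Y)$.

Let $\bfn^-$, $\fm$, $\bfn^+$ be the spans of the $X(n)$ with $n<0$, $n=0$, $n>0$. Then $\fm\simeq\bigoplus_p\mathfrak{gl}_{\nu_p}$, and $\fm\oplus\bfn^+\oplus\bbC\mathbf1$ is the standard parabolic subalgebra of type $\nu$. For $\lambda\in P^\nu$, let $V(\lambda)$ be the simple $\fm$-module of highest weight $\lambda$ with respect to the $e_{aa}(0)$, and let $\chi_\lambda$ be its character.

On any smooth module we have the shifted Sugawara operator
$$\fL=\frac12\sum_{a,b}e_{ab}e_{ba}+\sum_{r>0}\sum_{a,b}(e_{ab}t^{-r})(e_{ba}t^r)+\sum_a\Big(\hbar\,p_a-\frac N2\Big)e_{aa}+\text{constant}.$$
The usual commutation formula gives $[\fL,X(-n)]=n\hbar X(-n)$. For a suitable constant, $\fL$ acts by $c(\lambda)$ on any copy of $V(\lambda)$ killed by $\bfn^+$. These two properties hold over any $S$, even if $\kappa$ specializes to zero.

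\subsection{Definition of the category $\bfO$}
Let $\scrC_S$ be the category of $\bbZ$-graded $\bfg_S$-modules $M=\bigoplus_nM_n$ such that $X(-n)$ has degree $n$, we have $M_n=0$ for $n\ll0$, and each $M_n$ is finitely generated over $S$ and is a sum of $V(\lambda)$'s as an $\fm$-module. Let $M\langle k\rangle$ be $M$ with all degrees raised by $k$. The graded $S$-dual $M^\vee$ is a $\bfg_S$-module through the anti-involution $e_{ab}(n)\mapsto e_{ba}(-n)$.

Let $\bD(\lambda)_S$ be the parabolic Verma module generated by $V(\lambda)$ in degree $0$. In the notation of \cite{RSVV}, its highest weight is $\varpi(\lambda)$. Put $\bN(\lambda)_S=\bD(\lambda)_S^\vee$. The Shapovalov form is a map $\varphi:\bD(\lambda)_S\to\bN(\lambda)_S$, which we regard as the identity in degree $0$. For $\zeta=0$ its image is the simple module $\bfL(\lambda)$.

\begin{df}
The category $\bfO$ consists of the smooth $\bfg$-modules which are sums of $V(\lambda)$'s over $\fm$, and on which $\fL$ is locally finite, with finite dimensional generalized eigenspaces and with spectrum in $Z+\hbar\bbN$ for some finite set $Z$.
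\end{df}

Grading by the eigenvalues of $\fL$ writes each object, and each exact sequence, of $\bfO$ as a finite direct sum of objects, or exact sequences, of $\scrC$. We regard $\scrC$ as the subcategory of $\scrC_R$ killed by $\zeta$.

\subsection{The Jantzen sum formula}
If the graded pieces of $M$ have finite length, we put
$$\ch M=\sum_{n,\lambda}\len\Hom_\fm(V(\lambda),M_n)\,v^n\chi_\lambda.$$
This character determines the multiplicities of the simple subquotients of $M$.

Let $\psi^j$ be the $j$-th Adams operation, with $\psi^j(v)=v^j$. For $\mu\in P^\nu$, Weyl's formula gives
\begin{equation}\label{eq:m}
\chi_\mu\sum_{j\geqslant1}\psi^j(\ch\bfn^-)=\sum_{j,m\geqslant1}v^{jm}\sum_{p_b-p_a\equiv m}\chi_{\mu-j\epsilon_a+j\epsilon_b}.
\end{equation}
Here $\chi_\lambda$, for $\lambda\in\bbZ^N$, is zero if $\beta(\lambda)$ has a repetition within a block. Otherwise it is $\pm\chi_{\lambda'}$, where $\beta(\lambda')$ is obtained by reordering the blocks of $\beta(\lambda)$ decreasingly. Let $\sfm^n_{\mu\lambda}$ be the coefficient of $v^n\chi_\lambda$ in \eqref{eq:m}, for $\lambda\in P^\nu$ and $n\geqslant1$. Put
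$$\sfj^n_{\mu\lambda}=\sfm^n_{\mu\lambda}\ \text{ if }c(\lambda)=c(\mu)+n\hbar,\qquad\sfj^n_{\mu\lambda}=0\ \text{ otherwise}.$$
Since $\kappa\neq0$, we have $\sfj^n_{\mu\mu}=0$.

\begin{prop}\label{prop:J}
The map $\varphi:\bD(\mu)_R\to\bN(\mu)_R$ is injective. Its cokernel $\bfC(\mu)$ vanishes in degrees $\leqslant0$, has graded pieces of finite length, and satisfies
$$\ch\bfC(\mu)=\sum_{\lambda,n}\sfj^n_{\mu\lambda}\,v^n\ch\bD(\lambda).$$
\end{prop}

\begin{proof}
Work first over $S=\bbC[\zeta]$. The PBW filtration $(F_k)$ of $\bD(\mu)_S$ is $\fm$-stable. The variable $\zeta$ enters the bracket only through the terms $m\zeta\tr(XY)$. Hence the Shapovalov form has degree $\leqslant\min(k,k')$ in $\zeta$ on $F_k\times F_{k'}$. On $F_k/F_{k-1}$, its coefficient of $\zeta^k$ is the nondegenerate form on $S^k(\bfn^-)\otimes V(\mu)$ coming from a Fock module.

So the determinant of $\varphi$ on the multiplicity space of $V(\lambda)$ in degree $n$ is nonzero, of degree $\sum_kk\,[S^k(\bfn^-)_n\otimes V(\mu):V(\lambda)]$. We have
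$$\sum_kk\ch S^k(\bfn^-)=\ch S(\bfn^-)\sum_{j\geqslant1}\psi^j(\ch\bfn^-).$$
Therefore the cokernel $C$ of $\varphi$ over $S$ has the character $\sum\sfm^n_{\mu\lambda}v^n\ch\bD(\lambda)$.

Write $C=\bigoplus_{z\in\bbC}C_z$, where $\zeta-z$ is locally nilpotent on $C_z$. Then $C_0=\bfC(\mu)$. The operator $\fL-(\hbar+\zeta)\deg$ acts on $C$ by $c(\mu)$. So a simple subquotient of $C_z$, with highest weight $\lambda$ in degree $n$, satisfies
\begin{equation}\label{eq:z}
c(\lambda)=c(\mu)+n(\hbar+z).
\end{equation}
The same then holds for all simple subquotients of the Verma module with that highest weight, at $\zeta=z$. By unitriangularity, $\ch C_z$ is a combination of the $v^n\ch\bD(\lambda)$ subject to \eqref{eq:z}. For given $\lambda$ and $n\geqslant1$, equation \eqref{eq:z} has only one solution $z$. The proposition follows.
\end{proof}

\begin{lemma}\label{lem:link}
Assume that $\sfj^n_{\mu\lambda}\neq0$, or that $\bfL(\lambda)\langle n\rangle$ is a subquotient of $\bD(\mu)$.

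(a) In case $(-)$, if $\mu\in\scrP^\nu_d$ then $\lambda\in\scrP^\nu_d$.

(b) In case $(+)$, if $\lambda\in\scrP^\nu_d$ then $\mu\in\scrP^\nu_d$.
\end{lemma}

\begin{proof}
The radical of $\bD(\mu)$ has the same character as $\bfC(\mu)/\zeta\bfC(\mu)$. By Proposition \ref{prop:J} and induction on $n$, we may thus assume that $\sfj^n_{\mu\lambda}\neq0$. Then $\lambda$ and $\mu$ have the same sum, and $\chi_\lambda$ arises from a term of \eqref{eq:m} with $a\neq b$ and $jm=n$.

Write $\beta=\beta(\mu)$, $p=p_a$ and $q=p+m=p_b+\ell r$. By \eqref{eq:c},
$$c(\lambda)-c(\mu)=j(\beta_b-\beta_a+j)+j\hbar(p_b-p_a).$$
This equals $jm\hbar$, so $\beta_a-j=\beta_b-r\kappa$. Equivalently,
$$(\beta_a-j-\tau_{p_a})-(\beta_b-\tau_{p_b})=\tau_q-\tau_p.$$
Both brackets are integers. If $\mu$ is polynomial and $\lambda$ is not, the first is $\leqslant0$ and the second is $>0$, so $\tau$ is not antidominant. If $\lambda$ is polynomial and $\mu$ is not, the first is $>0$ and the second is $\leqslant0$, so $\tau$ is not dominant.
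\end{proof}

\subsection{Definition of the category $\bfA$}

\begin{df}
In case $(-)$, let $\bfA\subset\bfO$ be the Serre subcategory generated by the $\bfL(\lambda)$ with $\lambda\in\scrP^\nu_d$. In case $(+)$, let $\bfA$ be the quotient of $\bfO$ by the subcategory of the modules which have no such subquotient.
\end{df}

For $\tau=0$ and $\kappa=-e$ a negative integer, this is the category $\bfA^{\nu,-e}\{d\}$ of \cite{RSVV}.

\begin{lemma}
The category $\bfA$ is a highest weight category, with standard objects $\bD(\lambda)$ and costandard objects $\bN(\lambda)$ for $\lambda\in\scrP^\nu_d$.
\end{lemma}

\begin{proof}
Let $Z$ be a finite set containing $c(\scrP^\nu_d)$. Let $\bfO_Z\subset\bfO$ consist of the modules with spectrum in $Z+\hbar\bbN$. We use the standard theory of truncated categories \cite{RCW}, see also \cite[\S 5.3.2]{RSVV}. Each $\bfL(\lambda)$ in $\bfO_Z$ has a projective cover $P_Z(\lambda)$ there. It has a finite Verma flag, in which a module $\bD(\mu)\in\bfO_Z$ occurs $[\bD(\mu):\bfL(\lambda)]$ times. The flag can be chosen so that larger weights occur in submodules.

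Let $\lambda\in\scrP^\nu_d$. In case $(-)$, Lemma \ref{lem:link} shows that $\bD(\lambda)$ has finite length and lies in $\bfA$. It also shows that the factors of $P_Z(\lambda)$ with labels outside $\scrP^\nu_d$ form a submodule. This submodule has no nonzero map to an object of $\bfA$, so the quotient is a projective cover $\bfP(\lambda)$ in $\bfA$.

In case $(+)$, all the factors of $P_Z(\lambda)$ have labels in $\scrP^\nu_d$. So $\bfP(\lambda)=P_Z(\lambda)$ does not depend on $Z$ and is projective in $\bfO$. The sum $\bfP$ of these modules identifies $\bfA$ with the category of finite dimensional $\End(\bfP)^{\mathrm{op}}$-modules.

In both cases the Verma flags of the $\bfP(\lambda)$ give the axioms of a highest weight category. The costandard objects are obtained by duality.
\end{proof}

\section{The category $\calO$ of CRDAHA's}

\subsection{Definition}
Let $\Gamma\subset\bbC^\times$ be the group of $\ell$-th roots of unity and let $\Gamma_d=\mathfrak S_d\ltimes\Gamma^d$. Let $\sigma_{ij}$ be the transposition $(i,j)$. For $p\in\bbZ/\ell\bbZ$, let $1_{i,p}=\ell^{-1}\sum_{\gamma\in\Gamma}\gamma^p\gamma_i$, where $\gamma_i$ is $\gamma$ in the $i$-th factor. A vector fixed by $1_{i,p}$ is said to have $i$-th \emph{color} $p$. Put
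$$\pi^n_{ij}=\sum_p1_{i,p+n}1_{j,p},\qquad h_i=\sum_p(s_p-s_{p+1})1_{i,p}.$$

The CRDAHA is the algebra $H$ generated by $\bbC\Gamma_d$ and two commuting families $x_1,\dots,x_d$ and $y_1,\dots,y_d$, with the following relations. The group $\mathfrak S_d$ permutes the indices. The element $x_i$ raises the $i$-th color by one, the element $y_i$ lowers it by one, and both preserve the other colors. Finally,
\begin{equation}\label{eq:H}
[y_i,x_i]=h_i+\sum_{j\neq i}\sigma_{ij}\pi^0_{ij},\qquad[y_i,x_j]=-\sigma_{ij}\pi^1_{ij}\quad(i\neq j).
\end{equation}
The elements of each family commute with each other.

For $\lambda\in\scrP^\ell_d$, let $\scrX(\lambda)$ be the simple $\Gamma_d$-module induced from the product of the Specht modules of the $\lambda^p$, the $p$-th one having color $p$. Let $\Delta(\lambda)=\bbC[x_1,\dots,x_d]\otimes\scrX(\lambda)$ be the standard module, graded by the degree in $x$. Graded duals are defined through the anti-involution which exchanges $x_i$ and $y_i$ and fixes $\sigma_{ij}$ and $1_{i,p}$. Put $\nabla(\lambda)=\Delta(\lambda)^\vee$, and let $L(\lambda)$ be the image of the canonical map $\Delta(\lambda)\to\nabla(\lambda)$.

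The category $\calO$ consists of the $H$-modules which are finitely generated over $\bbC[x_1,\dots,x_d]$ and on which the $y_i$ are locally nilpotent. It is a highest weight category with these standard and costandard objects \cite{GGOR}. Let $P(\lambda)$ be the projective cover of $L(\lambda)$.

\begin{rk}\label{rk:par}
Replace $y_i$ by $\hbar y_i$ and $\sigma_{ij}$ by $-\sigma_{ij}$. Then \eqref{eq:H} becomes the presentation of \cite[\S 6.2.1]{RSVV} for the parameters $\kappa$ and $s^\star=(-s_\ell,\dots,-s_1)$. So $\calO$ is the category $\calO^{s^\star,\kappa}\{d\}$ of that paper, and $\Delta(\lambda)$ is its module $\Delta(\lambda^\star)^{s^\star,\kappa}$, with $\lambda^\star=({}^t\lambda^\ell,\dots,{}^t\lambda^1)$.
\end{rk}

\subsection{Dunkl--Opdam weights}
Put $u_i=x_iy_i+\sum_{j<i}\sigma_{ij}\pi^0_{ij}$. The elements $u_i$ and $1_{j,p}$ commute with each other \cite{DO}, and they are fixed by the anti-involution. Let $\varsigma\in\mathfrak S_d$ be the cycle $i\mapsto i+1$ and put $\Phi=x_1\varsigma=\varsigma x_d$. The transposition $\sigma_i=\sigma_{i,i+1}$ commutes with $u_j$ for $j\neq i,i+1$, and \eqref{eq:H} gives
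\begin{equation}\label{eq:DO}
\begin{gathered}
\sigma_iu_i\sigma_i=u_{i+1}-\sigma_i\pi^0_{i,i+1},\qquad y_dx_d=u_d+h_d,\\
u_{i+1}\Phi=\Phi u_i\quad(i<d),\qquad u_1\Phi=\Phi(u_d+h_d),
\end{gathered}
\end{equation}
see also \cite{Gr} and \cite[\S 2]{W2}.

A \emph{site} is a pair $(q,c)\in\bbZ\times\bbC$, modulo the relation $(q,c)\sim(q+\ell,c-\kappa)$. Put $(q,c)^+=(q+1,c)$. A \emph{weight} is a $d$-tuple of sites. Let $M$ be a graded $H_R$-module whose graded pieces are finitely generated over $R$. For a weight $w=((q_i,c_i))_i$, let $M_w$ be the set of vectors with colors $q_i$ on which each $u_i-(c_i-s_{q_i})$ is topologically nilpotent. By Hensel's lemma, $M$ is the direct sum of the $M_w$. By \eqref{eq:DO},
\begin{equation}\label{eq:wt}
\sigma_iM_w\subset M_w+M_{\sigma_iw},\qquad\Phi M_{(w_1,\dots,w_d)}\subset M_{(w_d^+,w_1,\dots,w_{d-1})}.
\end{equation}
Modules in $\calO$ have the same decomposition.

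The site of a box $A$ is $(p(A),\ct(A))$. In degree $0$ of $\Delta(\lambda)$, the $u_i$ act as Jucys--Murphy elements, so each weight there lists the sites of the boxes of $\lambda$. We also have $\Delta(\lambda)_n=\bbC\Gamma_d\,\Phi\,\Delta(\lambda)_{n-1}$ for $n\geqslant1$. Hence
\begin{equation}\label{eq:wts}
\begin{gathered}
\text{each weight of $\Delta(\lambda)$ is a permutation of}\\
\big((p(A)+n_A,\ct(A))\big)_{A\in\lambda}\ \text{ for some }n_A\in\bbN.
\end{gathered}
\end{equation}

In case $(-)$, call the site $(q,c)$ \emph{regular} if $c\neq\tau_p$ for all $p\leqslant q$. In case $(+)$, call every site regular. Let $M^\circ$ be the sum of the $M_w$ such that all the sites in $w$ are regular. It is stable under $\Gamma_d$. The functor $M\mapsto M^\circ$ is exact and commutes with duality.

\begin{lemma}\label{lem:ideal}
(a) In case $(-)$, we have $L(\lambda)^\circ\neq0$ if $\lambda\in\scrP^\nu_d$, and $\Delta(\lambda)^\circ=0$ otherwise. In particular $\scrP^\ell_d\setminus\scrP^\nu_d$ is an ideal for $\calO$.

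(b) In case $(+)$, the set $\scrP^\nu_d$ is an ideal for $\calO$.

(c) In both cases, let $\mu\in\scrP^\nu_d$ and let $(q,c)$ occur in a weight of $\Delta(\mu)$. If $(q,c)^+$ is regular, then $(q,c)$ is regular and $c\neq\tau_{q+1}$.
\end{lemma}

\begin{proof}
If $\lambda\in\scrP^\nu_d$, each of its boxes has a site $(p,c)$ with $c-\tau_p\in\bbZ_{>0}$. If $\lambda\notin\scrP^\nu_d$, it has a box in row $\nu_p+1$ and column $1$ of some component $p$. The site of this box is $(p,\tau_p)$.

In case $(-)$, the sites of the first kind are regular because $\tau$ is antidominant, while no site $(p+n,\tau_p)$ with $n\geqslant0$ is regular. With \eqref{eq:wts} this proves (a). Part (c) holds in this case by definition.

In case $(+)$, let $\mu\in\scrP^\nu_d$ and let $(q,c)$ occur in a weight of $\Delta(\mu)$. By \eqref{eq:wts} we have $c-\tau_p\in\bbZ_{>0}$ for some $p\leqslant q$. Since $\tau$ is dominant, we get $c\neq\tau_{q'}$ for all $q'\geqslant q$. Taking $q'=q$ gives (b), and taking $q'=q+1$ gives (c).
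\end{proof}

\subsection{Comparison of the sum formulas}
Let $C(\mu)$ be the cokernel of the canonical map $\Delta(\mu)_R\to\nabla(\mu)_R$.

\begin{prop}\label{prop:JJ}
Let $\mu\in\scrP^\nu_d$. The map $\Delta(\mu)_R\to\nabla(\mu)_R$ is injective, and for each $n$ we have
$$\len C(\mu)^\circ_n=\sum_{\lambda\in\scrP^\nu_d}\ \sum_{k\geqslant1}\sfj^k_{\mu\lambda}\dim\Delta(\lambda)^\circ_{n-k}.$$
\end{prop}

\begin{proof}
We repeat the proof of Proposition \ref{prop:J}, with $\Gamma_d$ in place of $\fm$ and the span $E$ of the $x_i$ in place of $\bfn^-$. The deformation only adds $\zeta$ to $[y_i,x_i]$. So the contravariant form in degree $k$ has degree $k$ in $\zeta$, with a nondegenerate leading coefficient. The role of $\fL$ is played by the Euler element $\sum_i\big(u_i+\sum_p(s_p+p\hbar)1_{i,p}\big)$, which acts on $\Delta(\lambda)_k$ by $c(\lambda)+k\hbar$. We obtain the injectivity, and the formula
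\begin{equation}\label{eq:JH}
\ch C(\mu)=\sum\tilde\sfm^k_{\mu\lambda}\,v^k\ch\Delta(\lambda).
\end{equation}
The sum is over $\lambda\in\scrP^\ell_d$ and $k\geqslant1$ with $c(\lambda)=c(\mu)+k\hbar$, and $\tilde\sfm^k_{\mu\lambda}$ is the multiplicity of $\scrX(\lambda)$ in $\psi^k(E)\otimes\scrX(\mu)$.

Graded $\Gamma_d$-characters determine multiplicities, so we may apply $(\bullet)^\circ$ to \eqref{eq:JH}. The terms with $\lambda\notin\scrP^\nu_d$ are then killed in case $(-)$, and they are absent in case $(+)$, by Lemma \ref{lem:ideal}. It remains to prove that $\tilde\sfm^k_{\mu\lambda}=\sfm^k_{\mu\lambda}$ for $\lambda\neq\mu$ in $\scrP^\nu_d$.

Let $P^{(p)}_j$ be the $j$-th power sum in the $p$-th of $\ell$ alphabets, for $p\in\bbZ/\ell\bbZ$. A cycle of $g\in\Gamma_d$ has a length $j$ and a type $\eta\in\Gamma$, the scalar by which $g^j$ acts on the corresponding $x_i$. The characteristic map
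$$\chi\mapsto|\Gamma_d|^{-1}\sum_g\chi(g)\prod_{\text{cycles of }g}\Big(\sum_p\eta^{-p}P^{(p)}_j\Big)$$
takes $\scrX(\lambda)$ to the product of the Schur functions of the $\lambda^p$ \cite[ch.~I, app.~B]{M}. The trace of $g^k$ on $E$ is the sum of the numbers $j\eta^{k/j}$ over the cycles whose length $j$ divides $k$. Hence multiplication by $\psi^k(E)$ corresponds to the derivation
$$\sum_{jm=k}\ \sum_pP^{(p+m)}_j\cdot j\frac{\partial}{\partial P^{(p)}_j}.$$

Now specialize the $p$-th alphabet to $\nu_p$ variables. This keeps exactly the Schur functions labeled by $\scrP^\nu_d$. By the Murnaghan--Nakayama rule, $j\,\partial/\partial P^{(p)}_j$ takes the Schur function of $\mu$ to the sum of the $\chi_{\mu-j\epsilon_a}$ over the $a\in J_p$ with $\beta_a(\mu)-j-\tau_p>0$. Multiplication by $P^{(p+m)}_j$ then adds $j\epsilon_b$, in all possible ways with $p_b\equiv p+m$.

We thus recover the coefficient of $v^k$ in \eqref{eq:m}, except for the terms with $\beta_a(\mu)-j-\tau_{p_a}\leqslant0$. Such a term is $\chi_\mu$ if $a=b$. If $a\neq b$, it is zero or has a label which is not polynomial. This proves the required equality.
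\end{proof}

\section{The functor $\fE$}

In this section we work over $R$, so that $\tau_p$ and $s_p$ stand for the deformed parameters in all operator formulas.

\subsection{Definition}
Let $V^*$ be the space of row vectors of length $N$, with basis $(e_a^*)$. Put
$$\bbX=V^*[x]^{\otimes d}=\bbC[x_1,\dots,x_d]\otimes(V^*)^{\otimes d}.$$
Give $x^ke_a^*$ the color $k+p_a$, and let $\mathfrak S_d$ permute the $d$ factors $V^*[x]$. This defines an action of $\Gamma_d$ on $\bbX$. For $X\in\fg$, let $\varrho_i(X)$ be right multiplication by $X$ in the $i$-th factor $V^*$. Let $\bar x_i$ be the operator which divides a monomial by $x_i$ if this is possible, and kills it otherwise. For $n\geqslant0$ put
$$\varrho(X(-n))=\sum_jx_j^n\varrho_j(X),\qquad\varrho(X(n))=\sum_j\bar x_j^n\varrho_j(X).$$
These operators commute with $\Gamma_d$. The first formula makes $\bbX$ a right module over $\fm\oplus\bfn^-$.

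For $M\in\scrC_R$, consider the operators $\delta(X(n))=1\otimes X(n)-\varrho(X(n))\otimes1$ on $\bbX\otimes M$. Let $I(M)$ be the sum of their images for $n\leqslant0$. We define
$$\fE(M)=(\bbX\otimes M)/I(M)=\bbX\otimes_{U(\fm\oplus\bfn^-)}M.$$
It is a graded module over $\bbC[x_1,\dots,x_d]\rtimes\Gamma_d$.

Write $\Sum n$ for a sum over the pairs $(a,b)$ with $p_a-p_b\equiv n$, and put $\Omega^n_{ij}=\Sum n\varrho_i(e_{ab})\varrho_j(e_{ba})$. Let $\partial_i$ act in the $i$-th factor by
$$x^ke_a^*\mapsto(s_{p_a}-s_{p_a+k})\,x^{k-1}e_a^*.$$
We define the following operators on $\bbX\otimes M$:
\begin{equation}\label{eq:y}
\begin{gathered}
D_{ij}=\sum_{n\geqslant1}x_i^{n-1}x_j^{-n}\big(\sigma_{ij}\pi^n_{ij}-\Omega^n_{ij}\big),\qquad
\omega_i=\sum_{n\geqslant1}\Sum nx_i^{n-1}\varrho_i(e_{ab})\otimes e_{ba}(n),\\
y_i=\partial_i+\sum_{j\neq i}D_{ij}+\omega_i.
\end{gathered}
\end{equation}

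The series $D_{ij}$ does preserve $\bbX$. Indeed, it takes $x_i^kx_j^m\,e_a^*\otimes e_b^*$ to
$$\Big(\sum_{k'>m}-\sum_{k'>k}\Big)\,x_i^{k'-1}x_j^{k+m-k'}\,e_b^*\otimes e_a^*,\qquad k'\equiv k+p_a-p_b,$$
and the terms with $k'>\max(k,m)$ cancel. In particular, we may replace $x_j^{-n}$ by $\bar x_j^n$ in the definition of $D_{ij}$.

\begin{prop}\label{prop:E}
(a) The operators $y_i$ preserve $I(M)$ and make $\fE(M)$ a graded $H_R$-module.

(b) We have $\fE(\bD(\lambda)_R)=\Delta(\lambda)_R$ if $\lambda\in\scrP^\nu_d$, and $\fE(\bD(\lambda)_R)=0$ otherwise.

(c) The functor $\fE$ is right exact and takes $\bfO$ to $\calO$.
\end{prop}

\begin{proof}
Let $Z=Y(-k)$ with $k\geqslant0$. We first show that $[y_i,\delta(Z)]$ has its image in $I(M)$. The invariance of the trace form gives
$$\Sum n[e_{ab},Y]\otimes e_{ba}=-\Sum{n+k}e_{ab}\otimes[e_{ba},Y].$$
Recall that $\varrho_i$ reverses products, and that $x_i$, $x_j$, $\sigma_{ij}$, $\pi^n_{ij}$ commute with $\varrho(Z)$. So the following two commutators telescope:
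\begin{align*}
[\omega_i,\delta(Z)]&=\sum_{n=1}^k\Sum nx_i^{n-1}\varrho_i(e_{ab})\otimes[e_{ba},Y](n-k)+x_i^{k-1}\Sum kB_k(e_{ba},Y)\varrho_i(e_{ab}),\\
[D_{ij},\delta(Z)]&=-\sum_{n=1}^k\Sum nx_i^{n-1}x_j^{k-n}\varrho_i(e_{ab})\varrho_j([e_{ba},Y]).
\end{align*}
Modulo $I(M)$, we may replace $[e_{ba},Y](n-k)$ in the first line by the operator $\sum_jx_j^{k-n}\varrho_j([e_{ba},Y])$, applied last. The terms with $j\neq i$ cancel the second line. What remains is $x_i^{k-1}\varrho_i(Y')$, where
$$Y'=\sum_{n=1}^k\Sum ne_{ab}[e_{ba},Y]+\Sum kB_k(e_{ba},Y)\,e_{ab}.$$
Take $Y=e_{fg}$ and put $p=p_g$, so that $p_f\equiv p+k$. By direct multiplication and by \eqref{eq:B}, the two sums are
$$(\nu_p+\dots+\nu_{p+k-1})Y-\delta_{fg}\tfrac k\ell\Id,\qquad(\tau_p-\tau_{p+k}-\nu_{p+1}-\dots-\nu_{p+k})Y+\delta_{fg}\tfrac k\ell\Id.$$
Thus $Y'=(s_p-s_{p+k})Y$. On the other hand, $[\partial_i,\delta(Z)]=-(s_p-s_{p+k})x_i^{k-1}\varrho_i(Y)$. Hence $y_i$ preserves $I(M)$.

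The relations of the $y_i$ with $\Gamma_d$ are clear. We have $\pi^n_{ij}x_i=x_i\pi^{n-1}_{ij}$ and $\pi^n_{ij}x_j=x_j\pi^{n+1}_{ij}$. Telescoping again, we get $[D_{ij},x_i]=\sigma_{ij}\pi^0_{ij}$ and $[D_{ij},x_j]=-\sigma_{ij}\pi^1_{ij}$. Since $[\partial_i,x_i]=h_i$ and $\omega_i$ commutes with all the $x_j$, the relations \eqref{eq:H} hold.

Next, $\bD(\lambda)_R$ is free over $U(\bfn^-)$. So $\fE(\bD(\lambda)_R)=R[x_1,\dots,x_d]\otimes\big((V^*)^{\otimes d}\otimes_{U(\fm)}V(\lambda)\big)$. By Schur--Weyl duality, the last factor is $\scrX(\lambda)$ if $\lambda\in\scrP^\nu_d$ and is zero otherwise. It is killed by the $y_i$. The relations \eqref{eq:H} then force the $y_i$ to act as in $\Delta(\lambda)_R$. This proves (b), and shows that the $y_i$ commute in this case.

Any $M\in\scrC_R$ is a sum of images of modules $Q$ induced from graded $(\fm\oplus\bfn^+)$-modules which are free of finite rank over $R$. Such a module $Q$ has a finite filtration by sums of Verma modules, one layer for each degree $n$ of the inducing module. On the $n$-th layer, the central operator $\fL-(\hbar+\zeta)\deg$ has eigenvalues in $\bbC-n\zeta$. So $K\otimes_RQ$ is a direct sum of Verma modules. Since $\fE(Q)$ is free over $R$, the $y_i$ commute on $\fE(Q)$, hence on $\fE(M)$. This proves (a).

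Right exactness is clear. A module $M\in\bfO$ has an exhaustive increasing filtration by quotients of Verma modules. Only finitely many of them have a highest weight in $\scrP^\nu_d$, because the generalized eigenspaces of $\fL$ are finite dimensional. So $\fE(M)$ has a finite filtration by quotients of standard modules, which proves (c).
\end{proof}

We shall need the derived functors of $\fE$. Inducing $M\in\scrC_R$ from the parabolic subalgebra gives a module in $\scrC_R$ which is free over $U(\bfn^-)$ and maps onto $M$. Iterating on the kernels gives a resolution which is functorial and exact in $M$. Applying $\fE$ and taking homology, we get the functors
$$\fE_i(M)=\Tor_i^{U(\bfn^-)}(\bbX,M)_\fm,\qquad\fE_0=\fE.$$
They take values in graded $H_R$-modules with finitely generated pieces, and they have the usual long exact sequences. We have $\fE_i(\bD(\lambda)_R)=0$ for $i>0$. If $M$ vanishes in degrees $\leqslant n$, so do all the $\fE_i(M)$.

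\subsection{Invariants and coinvariants}
Fix $\mu\in\scrP^\nu_d$. We identify $\bbX$ with its graded dual by making the monomial basis orthonormal, and we denote transposition by $(\bullet)^T$. Then $x_i^T=\bar x_i$, the operators $\sigma_{ij}$ and $1_{i,p}$ are symmetric, and $\delta(e_{ab}(n))^T=\delta(e_{ba}(-n))$. Thus the $H_R$-module $G=\fE(\bN(\mu)_R)^\vee$ is the space of invariants
$$G=\{\phi\in\bbX\otimes\bD(\mu)_R\,;\,\delta(X(n))\phi=0\text{ for all }n\geqslant0,\ X\in\fg_n\}.$$
The element $y_i$ acts on $G$ by $\bar x_i$, and $x_i$ acts by the transpose of the operator $y_i$ in \eqref{eq:y}. Let
$$\theta:G\to\fE(\bD(\mu)_R)=\Delta(\mu)_R$$
be the restriction of the projection $\phi\mapsto[\phi]$ to coinvariants. It commutes with $\Gamma_d$. It is bijective in degree $0$, where it is the map from $\fm$-invariants to $\fm$-coinvariants. Put $\nu_i^+=\sum_p\nu_{p+1}1_{i,p}$.

\begin{lemma}\label{lem:theta}
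We have $\theta\,x_iy_i=x_iy_i\,\theta$ and $\theta\,x_i=x_i\,(y_ix_i+\nu_i^+)\,\theta$.
\end{lemma}

\begin{proof}
Write the operator $y_i$ of \eqref{eq:y} as
\begin{equation}\label{eq:yY}
y_i=Y_i+\sum_{n\geqslant1}\Sum nx_i^{n-1}\varrho_i(e_{ab})\,\delta(e_{ba}(n)),
\end{equation}
where
$$Y_i=\partial_i+\sum_{j\neq i}D_{ij}+\sum_{n\geqslant1}\Sum nx_i^{n-1}\varrho_i(e_{ab})\,\varrho(e_{ba}(n))$$
is an operator on $R\otimes\bbX$ alone. The last term of \eqref{eq:yY} kills $G$, and its transpose has its image in $I(\bD(\mu)_R)$. So for $\phi\in G$ we have
\begin{equation}\label{eq:two}
y_i\,\theta(\phi)=[Y_i\phi],\qquad\theta(x_i\cdot\phi)=[Y_i^T\phi].
\end{equation}

We now compute $Y_i$. In $\varrho(e_{ba}(n))=\sum_j\bar x_j^n\varrho_j(e_{ba})$, the term with index $j\neq i$ contributes $x_i^{n-1}\bar x_j^n\Omega^n_{ij}$, which cancels the second half of $D_{ij}$. The term with $j=i$ takes $x^ke_b^*$ to $\nu_{p_b+n}\,x^{k-1}e_b^*$ if $n\leqslant k$, and to zero otherwise. Therefore
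\begin{equation}\label{eq:Y}
Y_i=\partial_i'+\sum_{j\neq i}\sum_{n\geqslant1}x_i^{n-1}\bar x_j^n\sigma_{ij}\pi^n_{ij},
\end{equation}
where $\partial_i'$ acts in the $i$-th factor by $x^ke_b^*\mapsto g(p_b,k)\,x^{k-1}e_b^*$, with
$$g(p,k)=s_p-s_{p+k}+\nu_{p+1}+\dots+\nu_{p+k}.$$

Formula \eqref{eq:Y} has two consequences. First, $x_iY_i$ is symmetric. Indeed, $x_i\partial_i'$ is diagonal, and
$$(x_i^n\bar x_j^n\sigma_{ij}\pi^n_{ij})^T=\pi^n_{ij}\sigma_{ij}x_j^n\bar x_i^n=x_i^n\bar x_j^n\sigma_{ij}\pi^n_{ij}.$$
Second, we have
\begin{equation}\label{eq:rec}
Y_i=\Big(x_iY_i+h_i+\nu_i^++\sum_{j\neq i}\sigma_{ij}\pi^0_{ij}\Big)\bar x_i.
\end{equation}
For the term $\partial_i'$, this is the identity $g(p,k+1)-g(p,k)=s_q-s_{q+1}+\nu_{q+1}$ with $q=p+k$. For the other terms, it follows from $\sigma_{ij}\pi^n_{ij}\bar x_i=\bar x_j\sigma_{ij}\pi^{n+1}_{ij}$.

By \eqref{eq:two} and the symmetry of $x_iY_i$,
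$$\theta(x_iy_i\cdot\phi)=[Y_i^T\bar x_i\phi]=[x_iY_i\phi]=x_iy_i\,\theta(\phi).$$
The bracket in \eqref{eq:rec} is symmetric. Transposing \eqref{eq:rec} and using \eqref{eq:two}, we get
$$\theta(x_i\cdot\phi)=x_i\Big(x_iy_i+h_i+\nu_i^++\sum_{j\neq i}\sigma_{ij}\pi^0_{ij}\Big)\theta(\phi).$$
By \eqref{eq:H}, this is the second formula.
\end{proof}

The module $\fE(\bN(\mu)_R)$ is zero in negative degrees and is $R\otimes\scrX(\mu)$ in degree $0$. So there is a unique $H_R$-module homomorphism
$$\rho:\fE(\bN(\mu)_R)\to\nabla(\mu)_R$$
which is the identity in degree $0$. The composition $\rho\circ\fE(\varphi)$ is the canonical map $\Delta(\mu)_R\to\nabla(\mu)_R$.

\begin{prop}\label{prop:surj}
In cases $(-)$ and $(+)$, the map $\rho:\fE(\bN(\mu)_R)^\circ\to\nabla(\mu)_R^\circ$ is surjective.
\end{prop}

\begin{proof}
Write $M=\Delta(\mu)_R$. Let $\rho^\vee:M\to G$ be the dual of $\rho$ and put $\vartheta=\theta\rho^\vee$. This is a graded $R$-linear endomorphism of $M$, bijective in degree $0$. By Lemma \ref{lem:theta}, it commutes with $\Gamma_d$ and with the $u_i$, and
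$$\vartheta\,\Phi=\Phi\,(u_d+h_d+\nu_d^+)\,\vartheta.$$

We claim that $\vartheta(M_n^\circ)=M_n^\circ$, and argue by induction on $n$. By \eqref{eq:wt}, the module $M_n^\circ$ is generated over $\Gamma_d$ by the spaces $\Phi M_{n-1,w}$ such that $w_1,\dots,w_{d-1}$ and $w_d^+$ are regular. Take such a $w$ with $M_{n-1,w}\neq0$, and write $w_d=(q,c)$. By Lemma \ref{lem:ideal}(c), the site $w_d$ is regular and $c\neq\tau_{q+1}$.

By induction, $\vartheta$ is onto on $M_{n-1,w}$. Modulo $\zeta$, the only eigenvalue of $u_d+h_d+\nu_d^+$ on this space is
$$(c-s_q)+(s_q-s_{q+1})+\nu_{q+1}=c-\tau_{q+1}\neq0.$$
So this operator is invertible there, and $\Phi M_{n-1,w}$ lies in the image of $\vartheta$. The claim follows.

Since $M_n^\circ$ is free of finite rank, $\vartheta$ is bijective on it. Thus $\rho^\vee$ is split injective on $M_n^\circ$. As $R$ is a discrete valuation ring, $\rho$ is surjective onto the dual module $\nabla(\mu)^\circ_{R,n}$.
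\end{proof}

\section{The category $\bfA$ and CRDAHA's}

\subsection{Exactness}
Put $\Lambda=\scrP^\nu_d$ in case $(-)$ and $\Lambda=P^\nu$ in case $(+)$. Let $\scrT\subset\scrC_R$ consist of the modules whose graded pieces have finite length and whose simple subquotients are shifts of $\bfL(\lambda)$'s with $\lambda\in\Lambda$. Let $\scrT_{>0}\subset\scrT$ consist of those which vanish in degrees $\leqslant0$. By Proposition \ref{prop:J} and Lemma \ref{lem:link}, if $\mu\in\Lambda$ then $\bD(\mu),\bN(\mu)\in\scrT$ and $\bfC(\mu)\in\scrT_{>0}$.

For $\mu\notin\scrP^\nu_d$, we agree in this subsection that $\Delta(\mu)$, $\nabla(\mu)$, $C(\mu)$ and $\rho$ are zero. Then Propositions \ref{prop:JJ} and \ref{prop:surj} hold for all $\mu\in\Lambda$, by Lemma \ref{lem:link}(b).

\begin{prop}\label{prop:exact}
(a) We have $\fE_i(M)^\circ=0$ for all $M\in\scrT$ and $i>0$.

(b) For $\mu\in\Lambda$, the map $\rho:\fE(\bN(\mu)_R)^\circ\to\nabla(\mu)_R^\circ$ is bijective.
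\end{prop}

\begin{proof}
Write $F_i^n(M)=\fE_i(M)_n^\circ$. For a given $n$, each module in $\scrT$ has a finite filtration whose subquotients are simple or vanish in degrees $\leqslant n$. The latter are killed by all the $F_i^n$. So it is enough to prove the following for all $n$.

\smallskip
$(*_n)$ For all $\mu\in\Lambda$, we have $F_i^n(\bfL(\mu))=0$ for $i>0$, and (b) holds in degree $n$.
\smallskip

This is trivial for $n<0$. Assume it in degrees $<n$. Then $F_i^n$ vanishes on $\scrT_{>0}$ for $i>0$. Hence $F_0^n$ is exact on $\scrT_{>0}$, and $\len F_0^n(M)$ is a linear function of $\ch M$ there. Propositions \ref{prop:J}, \ref{prop:E} and \ref{prop:JJ} give
\begin{equation}\label{eq:len}
\len F_0^n(\bfC(\mu))=\sum_{\lambda,k}\sfj^k_{\mu\lambda}\dim F_0^n(\bD(\lambda)\langle k\rangle)=\len C(\mu)_n^\circ.
\end{equation}

Apply the long exact sequence to $0\to\bD(\mu)_R\to\bN(\mu)_R\to\bfC(\mu)\to0$. We find that $F_i^n(\bN(\mu)_R)=0$ for $i>0$, and we get the upper row of a commutative diagram with exact rows
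$$\begin{array}{ccccccccc}
0&\to&\Delta(\mu)^\circ_{R,n}&\to&F_0^n(\bN(\mu)_R)&\to&F_0^n(\bfC(\mu))&\to&0\\[2pt]
&&\|&&\downarrow{\scriptstyle\rho}&&\downarrow&&\\[2pt]
0&\to&\Delta(\mu)^\circ_{R,n}&\to&\nabla(\mu)^\circ_{R,n}&\to&C(\mu)^\circ_n&\to&0.
\end{array}$$
The middle map is surjective by Proposition \ref{prop:surj}. So the right one is surjective, and it is bijective by \eqref{eq:len}. Hence the middle map is bijective. This is (b) in degree $n$.

In particular, $F_0^n(\bN(\mu)_R)$ has no torsion. The long exact sequence for multiplication by $\zeta$ on $\bN(\mu)_R$ now gives $F_i^n(\bN(\mu))=0$ for $i>0$. Finally, $\bN(\mu)/\bfL(\mu)$ lies in $\scrT_{>0}$, so a last long exact sequence gives $F_i^n(\bfL(\mu))=0$ for $i>0$. This proves $(*_n)$.
\end{proof}

\subsection{Proof of the main theorem}
Recall that $\nu$ and $d$ are arbitrary, that $\kappa\neq0$, and that the parameters of $\calO$ are $\kappa$ and $s=\nu+\tau$. By Lemma \ref{lem:ideal}, we have a highest weight category with labels $\scrP^\nu_d$ given by
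$$\calO^\nu=\calO/\calO[\scrP^\ell_d\setminus\scrP^\nu_d]\ \text{ in case }(-),\qquad\calO^\nu=\calO[\scrP^\nu_d]\ \text{ in case }(+).$$

\begin{thm}\label{thm:main}
(a) Assume that $\tau$ is antidominant, and let $\sfq:\calO\to\calO^\nu$ be the quotient functor. Then $\sfq\fE:\bfA\to\calO^\nu$ is an equivalence of highest weight categories. The functor $\fE:\bfA\to\calO$ is fully faithful. It takes $\bD(\lambda)$ to $\Delta(\lambda)$ and $\bfP(\lambda)$ to $P(\lambda)$ for all $\lambda\in\scrP^\nu_d$.

(b) Assume that $\tau$ is dominant. Then $\fE:\bfO\to\calO$ is exact. It takes $\bD(\lambda)$, $\bN(\lambda)$, $\bfL(\lambda)$ to $\Delta(\lambda)$, $\nabla(\lambda)$, $L(\lambda)$ if $\lambda\in\scrP^\nu_d$, and to zero otherwise. It induces an equivalence of highest weight categories $\bfA\to\calO^\nu$.

(c) In both cases, $\fE:\bfA\to\calO$ is an equivalence if and only if $\nu_p\geqslant d$ for all $p$.
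\end{thm}

\begin{proof}
Assume that $\tau$ is antidominant. By Lemma \ref{lem:ideal}(a), a module $M\in\calO$ is killed by $\sfq$ if and only if $M^\circ=0$. So Proposition \ref{prop:exact}(a) shows that $\sfq\fE$ is exact on $\bfA$. Proposition \ref{prop:exact}(b), reduced modulo $\zeta$, shows that $\sfq(\rho)$ is an isomorphism $\sfq\fE\bN(\lambda)\to\sfq\nabla(\lambda)$. We have $\fE\bD(\lambda)=\Delta(\lambda)$, and $\rho\circ\fE(\varphi)$ has the image $L(\lambda)$, which is not killed by $\sfq$. By Lemma \ref{lem:crit}, the functor $\sfq\fE$ is an equivalence.

Since $\fE_1$ kills Verma modules, $\fE\bfP(\lambda)$ is filtered by $\Delta(\mu)$'s with $\mu\in\scrP^\nu_d$. By \S\ref{ss:hw}, the counit $\sfq_!\sfq\fE\to\fE$ is invertible on the projective objects of $\bfA$. Both functors are right exact, so it is invertible on $\bfA$. The remaining claims in (a) follow from the properties of $\sfq_!$.

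Assume now that $\tau$ is dominant. Then $M^\circ=M$ for all $M$, and $\scrT$ contains $\scrC$. By Proposition \ref{prop:exact}, the functor $\fE$ is exact on $\bfO$ and has the stated values on $\bD(\lambda)$ and $\bN(\lambda)$. Its value on $\bfL(\lambda)$ is the image of $\rho\circ\fE(\varphi)$, which is $L(\lambda)$ or zero. So $\fE$ factors through an exact functor $\bfA\to\calO^\nu$. This is an equivalence by Lemma \ref{lem:crit}.

Part (c) holds because $\scrP^\nu_d=\scrP^\ell_d$ if and only if $\nu_p\geqslant d$ for all $p$.
\end{proof}

\begin{rk}\label{rk:sharp}
Neither $\kappa\neq0$ nor the normalization of $\tau$ can be omitted.

Suppose that $\kappa=0$. The elements $\Id t^{-r}$ with $r\geqslant1$ are then central, and they generate a polynomial ring of endomorphisms of $\bD(\lambda)$. They act on $\fE\bD(\lambda)$ by the polynomials $\sum_jx_j^{\ell r}$, which are algebraically dependent. So $\fE$ is not faithful on standard modules.

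Next, take any $\kappa$, with $\nu=(1,1,1)$, $\tau=(0,1,0)$ and $d=1$. The weights $(0,0,1)$, $(1,-1,1)$, $(1,0,0)$ have $\beta$ equal to $(1,2,2)$, $(2,1,2)$, $(2,2,1)$. The embeddings of Verma modules of $\mathfrak{gl}_3$ induce embeddings
$$\bD(0,0,1)\subset\bD(1,-1,1)\subset\bD(1,0,0).$$
The functor $\fE$ kills the middle term. So it kills a nonzero map between two standard modules labeled by $\scrP^\nu_1$.
\end{rk}

\section{Consequences of the main theorem}

\subsection{The conjecture of Varagnolo and Vasserot}
By Lemma \ref{lem:norm}, Theorem \ref{thm:main} applies to $\tau=0$ for every $\kappa\neq0$. This gives the two statements in the introduction. In particular, we have the following.

\begin{cor}
Let $\tau=0$ and $\kappa\notin\bbQ_{\geqslant0}$. For all $\nu$ and $d$, the functor $\fE$ is fully faithful on $\bfA$ and preserves indecomposable projective modules.
\end{cor}

\begin{rk}
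Let $\tau=0$, let $\kappa=-e$ be a negative integer and let $\nu_p\geqslant d$ for all $p$. By Remark \ref{rk:par}, we obtain an equivalence $\bfA^{\nu,-e}\{d\}\simeq\calO^{\nu^\star,-e}\{d\}$ which takes $\bD(\lambda)$ to $\Delta(\lambda^\star)$, as in \cite[thm.~6.9]{RSVV}.

That theorem also says that its equivalence intertwines two functors to the cyclotomic Hecke algebra. The two equivalences agree on isomorphism classes of projective objects. So the same compatibility holds for $\fE$, up to a twist by an automorphism of the Hecke algebra. We do not claim that this twist is trivial.
\end{rk}

\subsection{Multiplicities and Jantzen filtrations}
Let $J^\bullet$ denote the Jantzen filtrations defined by the deformation of \S\ref{ss:par}.

\begin{cor}\label{cor:mult}
Let $\tau$ be dominant or antidominant. For $\lambda,\mu\in\scrP^\nu_d$ and $i\geqslant0$ we have
$$[J^i\bD(\mu):\bfL(\lambda)]=[J^i\Delta(\mu):L(\lambda)],\qquad
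\Ext^i_\bfA(\bD(\lambda),\bD(\mu))\simeq\Ext^i_\calO(\Delta(\lambda),\Delta(\mu)).$$
\end{cor}

\begin{proof}
The second formula follows from Theorem \ref{thm:main} and \S\ref{ss:hw}, and so does the first one for $i=0$. For $i\geqslant1$, the module $J^i\bD(\mu)$ is the image in $\bD(\mu)$ of the kernel of $\bD(\mu)_R/\zeta^i\to\bN(\mu)_R/\zeta^i$. The same description holds for $J^i\Delta(\mu)$. All the $\bfg_R$-modules involved lie in $\scrT$. So Proposition \ref{prop:exact} gives $\fE(J^i\bD(\mu))^\circ=(J^i\Delta(\mu))^\circ$, and the first formula follows.
\end{proof}

\subsection{Arbitrary parameters}
The last corollary says that each of the two families of categories can be recovered from the other.

\begin{cor}
Let $\kappa\in\bbC^\times$.

(a) For any $s\in\bbC^\ell$ and any $d$, there are $\nu$ and $\tau$ with $s=\nu+\tau$ such that $\fE:\bfA\to\calO$ is an equivalence.

(b) Fix $\nu$, a coset in $\bbC^\ell/\bbZ^\ell$, and finitely many simple modules of the corresponding category $\bfO$ on which $\Id\in\fg$ acts by the same scalar. There is a representative $\tau$ of the coset, and an integer $d$, such that Theorem \ref{thm:main} applies and all these modules have their labels in $\scrP^\nu_d$.
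\end{cor}

\begin{proof}
By Lemma \ref{lem:norm}, the coset of $s$ in (a), or the given coset in (b), has a dominant or antidominant element $\tau$. We may subtract any integer $k$ from all its entries. In (a), this makes $\nu_p=s_p-\tau_p$ at least $d$ for $k$ large. In (b), it leaves $\bfO$ unchanged and adds $k$ to all the entries of each label. So the labels become polynomial for $k$ large, and they have the same sum $d\geqslant1$.
\end{proof}

In particular, for $\kappa\notin\bbQ_{\geqslant0}$, the category of finite length modules in $\bfO$ is an increasing union of Serre subcategories, each of which is a direct sum of highest weight quotients of categories $\calO$ of CRDAHA's.

\section*{Index of notation}
\begin{itemize}
\item[\textbf{2}:] $\nu$, $\kappa$, $\tau$, $s$, $\hbar$, cases $(\pm)$, $\zeta$, $R$, $K$, $p_a$, $P^\nu$, $\scrP^\ell_d$, $\scrP^\nu_d$, $\beta_a$, $c(\lambda)$, $\sfq$, $\sfq_!$.
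\item[\textbf{3}:] $\bfg$, $X(n)$, $B_m$, $\bfn^\pm$, $\fm$, $\fL$, $\scrC_S$, $\bfO$, $\bD$, $\bN$, $\bfL$, $\varphi$, $\bfC$, $\sfm^n_{\mu\lambda}$, $\sfj^n_{\mu\lambda}$, $\bfA$, $\bfP$.
\item[\textbf{4}:] $\Gamma_d$, $\sigma_{ij}$, $1_{i,p}$, $\pi^n_{ij}$, $h_i$, $H$, $\scrX(\lambda)$, $\calO$, $u_i$, $\Phi$, $M_w$, $M^\circ$, $C(\mu)$.
\item[\textbf{5}:] $\bbX$, $\varrho$, $\bar x_i$, $\delta$, $\Sum n$, $\fE$, $\fE_i$, $G$, $\theta$, $\nu_i^+$, $\rho$.
\item[\textbf{6}:] $\Lambda$, $\scrT$, $\calO^\nu$.
\end{itemize}

\end{document}
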